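# Nucleation for the Ising model on the hypercube at fixed temperature.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the lifetime of the metastable phase of the Ising model on the $N$-dimensional hypercube, with coupling $\beta/N$ and external field $h$, as $N\to\infty$. For every $\beta>1$ and every $h>0$ below the spinodal value, the crossover time, the mixing time and the relaxation time of the Glauber dynamics are all $\exp(2^{(\alpha+o(1))N})$, where $\alpha=1-h/(\beta|m_-|)$ and $m_-$ is the metastable magnetization. The proof rests on a mean-field bound whose error is proportional to the mass of a droplet rather than to the volume, and on a functional edge-isoperimetric inequality for which subcubes are extremal.

## 1. Introduction

### 1.1. Motivation.

Let $V=\{0,1\}^N$ be the hypercube, and write $x\sim y$ when $x$ and $y$ differ in one coordinate. For functions on $V$ set
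$$Pf(x)=\frac1N\sum_{y\sim x}f(y),\qquad \langle f,g\rangle=\sum_{x\in V}f(x)g(x).$$
Norms refer to counting measure. The Ising model on $V$ is the measure $\mu(\sigma)=Z^{-1}e^{-\mathcal H(\sigma)}$ on $\mathcal S=\{-1,1\}^V$, where
$$\mathcal H(\sigma)=-\frac\beta2\langle\sigma,P\sigma\rangle-h\sum_x\sigma(x).\tag{1.1}$$
In the Glauber dynamics each vertex $x$ is updated at rate one, and its new spin has mean $\varphi(P\sigma(x))$, where $\varphi(t)=\tanh(\beta t+h)$.

We fix
$$\beta>1,\qquad 0<h<h_c:=\beta m_c-\operatorname{artanh}m_c,\qquad m_c:=\sqrt{1-1/\beta}.\tag{1.2}$$
Then $\varphi$ has exactly three fixed points, and they satisfy
$$m_-<-m_c<m_0<0<m_c<m_+ .$$
The magnetization of the stable phase is $m_+$, and that of the metastable phase is $m_-$. The question is how long the metastable phase survives.

At fixed temperature this question has been answered for Curie–Weiss models, where the dynamics reduces to that of finitely many order parameters (Cassandro et al. [CGOV], Bovier et al. [BEGK]). It has also been answered on $\mathbb Z^2$ in a vanishing field, where the critical droplet is a Wulff shape (Schonmann and Shlosman [SS]). We refer to [BH] and [Ja] for surveys.

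On the hypercube the closest result is that of Jovanovski [Jo], who found the crossover time, with its prefactor, when $N$ is fixed and the temperature tends to zero. Entropy plays no role in the exponent in that limit, and the barrier is computed from the edge-isoperimetric problem for sets. Galvin and Tetali [GT] proved a doubly exponential lower bound on the mixing time of the hard-core model on the hypercube. There the bottleneck separates two symmetric phases. The present paper treats nucleation when energy and entropy are of the same order. Two difficulties then appear.

**The critical droplet.** A subcube of dimension $\kappa N$ surrounded by the metastable phase feels the field $h-\beta(1-\kappa)|m_-|$. This field is positive exactly when $\kappa$ exceeds
$$\alpha=\alpha(\beta,h):=1-\frac{h}{\beta|m_-|}=\frac{\operatorname{artanh}|m_-|}{\beta|m_-|}\in(0,1).\tag{1.3}$$
But a droplet at positive temperature is a real-valued profile, and for profiles subcubes need not be optimal. For instance, Hamming balls have a smaller Dirichlet eigenvalue than subcubes of the same exponential size [FT, Sa1]. We will show that, for the Ising free energy, no other shape lowers the exponent.

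**The fluctuating background.** General bounds on the mean-field approximation [BM, JKR, E, DM] concern the free energy of the whole system. On the hypercube their error is at best of order $2^N/N$, which is exponentially larger than the free energy of a critical droplet. We therefore need a local form of this approximation.

### 1.2. The main results.

**The lifetime.** Let $M(\sigma)=2^{-N}\sum_x\sigma(x)$. Let $X^-$ be the dynamics started with all spins equal to $-1$, and set
$$\tau_r=\inf\{t\ge0: M(X^-_t)\ge r\}.$$
Denote by $t_{\rm mix}$ the worst-case total variation mixing time, with threshold $1/4$, and by $t_{\rm rel}$ the inverse spectral gap.

**Theorem 1.1:** *Assume (1.2) and let $m_-<r<m_+$. Then, for all $\delta>0$,*
$$\lim_{N\to\infty}\mathbb P\Big(\exp\big(2^{(\alpha-\delta)N}\big)\le\tau_r\le\exp\big(2^{(\alpha+\delta)N}\big)\Big)=1.$$
*Moreover, each of $\mathbb E\tau_r$, $t_{\rm mix}$ and $t_{\rm rel}$ equals $\exp(2^{(\alpha+o(1))N})$.*

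**Remark:** As $h\uparrow h_c$ the exponent tends to $\operatorname{artanh}(m_c)/(\beta m_c)>0$. For $h>h_c$ the corresponding exponent is zero (see the end of Chapter 5), so it jumps at the spinodal point.

**Remark:** The theorem identifies the exponent. It does not determine the factor $2^{o(N)}$, nor the typical nucleation trajectory.

**The isoperimetric inequality.** The value (1.3) comes from an inequality involving the following family of functions.

**Definition 1.2:** *For $\omega\ge0$ let*
$$k_\omega(t)=\frac1{1+4\omega t(1-t)}\ \ (0\le t\le1),\qquad k_\omega(t)=1\ \ (t>1),\qquad \theta(\omega)=\int_0^1k_\omega(t)\,dt.$$
*The function $\theta$ decreases from $1$ to $0$. For $\kappa=\theta(\omega)$ and $y\ge0$ set*
$$J_\kappa(y)=2\int_0^y(y-t)k_\omega(t)\,dt,\qquad\text{and}\qquad J_0(y)=(y-1)_+^2 .$$

**Theorem 1.3:** *Let $0\le\kappa\le1$, and let $y:V\to[0,3/2]$ vanish outside a set $A$ with $|A|\le2^{\kappa N}$. Then*
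$$\langle y,Py\rangle\le\sum_xJ_\kappa(y(x))+16N^{-1/6}|A|.\tag{1.4}$$

Since $J_\kappa(1)=\kappa$, indicators of subcubes show that (1.4) is asymptotically sharp. For indicators it recovers, up to the error term, Harper's inequality [H]:
$$\text{every nonempty }K\subset V\text{ has at least }|K|(N-\log_2|K|)\text{ boundary edges.}\tag{1.5}$$
Samorodnitsky [Sa2] proved another functional extension of (1.5) with the correct constant. It bounds the Dirichlet form from below in terms of $\|y\|_1^2/|A|$, and so loses its strength on profiles with long tails. Such profiles have to be covered here.

The local mean-field bound is proved in Chapter 2. In Chapter 3 we prove Theorem 1.3 and deduce that small droplets cannot gain free energy. Chapters 4 and 5 contain the lower and upper bounds of Theorem 1.1. The required properties of $J_\kappa$ are established in Appendix A1. Throughout, $\zeta=N^{-1/6}$.

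## 2. A local mean-field bound.

The results of this chapter hold on any $N$-regular graph, for any $\beta>0$ and any real $h$. We write $S$ for Shannon entropy in natural units and $D(\cdot\,|\,\cdot)$ for relative entropy. The mean-field free energy of $m\in[-1,1]^V$ is
$$F(m)=\mathcal H(m)+\sum_xI(m(x)),\qquad I(t)=\int_0^t\operatorname{artanh}s\,ds .$$
A spin of mean $t$ has entropy $\log2-I(t)$.

The next proposition removes the excess of a law $\nu$ over a profile $g$ by lowering spins. It compares the free energy released with the mean-field prediction.

**Proposition 2.1:** *Let $\sigma$ have law $\nu$ on $\mathcal S$, let $\mathcal P_0$ be a partition of $\mathcal S$, and let $g\in[-1,1]^V$. There exist a random profile $u\ge0$ with $g+u\le1$, and a random configuration $\sigma'\le\sigma$ which agrees with $\sigma$ wherever $g=1$, such that*
$$\mathbb E\|u\|_1\ge\mathbb E\big\|(\mathbb E[\sigma\mid\mathcal P_0]-g-\zeta)_+\big\|_1\tag{2.1}$$
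*and such that the law $\nu'$ of $\sigma'$ satisfies, with $C=8+11\beta$,*
$$D(\nu|\mu)-D(\nu'|\mu)\ge\mathbb E\Big[F(g+u)-F(g)+\beta\big\langle u,(P(g+u-\sigma))_+\big\rangle-C\zeta\|u\|_1\Big]-S(\mathcal P_0).\tag{2.2}$$

The idea of reducing correlations by revealing a little information is due to Montanari [M] and to Raghavendra and Tan [RT]. It was applied to mean-field bounds in [JKR, E]. The one-sided version below is proved by an energy increment, as in the weak regularity lemma [FK]. Set $\epsilon=\zeta^2=N^{-1/3}$.

**Lemma 2.2:** *Given $\nu$, $\mathcal P_0$ and $f\in\mathbb R^V$, there is a refinement $\mathcal P$ of $\mathcal P_0$ such that, with $m=\mathbb E[\sigma\mid\mathcal P]$,*
$$S(\mathcal P)\le S(\mathcal P_0)+\epsilon\,\mathbb E\|(m-f)_+\|_2^2,\tag{2.3}$$
*and such that, for every atom $A$ of positive probability, every $x\in V$ and every $c\in[0,1]^V$,*
$$\mathbb E\Big[\big(P(c\,(\sigma-m\vee f))(x)\big)_+\,\Big|\,A\Big]\le\epsilon.\tag{2.4}$$

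**Proof:** Start from $\mathcal P_0$. Suppose that for some $A,x,c$ the left side of (2.4) equals $b>\epsilon$. Split $A$ into the set $A'$ on which the integrand is positive, and its complement. Let $q=\nu(A'\mid A)$ and $m'=\mathbb E[\sigma\mid A']$. Then
$$b/q=P(c\,(m'-m\vee f))(x)\le P\big((m'-m\vee f)_+\big)(x).$$
By the Cauchy–Schwarz inequality, $\|(m'-m\vee f)_+\|_2^2\ge N(b/q)^2$.

For real $t,t',a$ we have
$$(t'-a)_+^2-(t-a)_+^2-2(t-a)_+(t'-t)\ge(t'-t\vee a)_+^2 .$$
Apply this at each vertex and average over the two parts of $A$. The linear terms cancel. Hence the split increases $\mathbb E\|(m-f)_+\|_2^2$ by at least $\nu(A)qN(b/q)^2\ge\nu(A)/\epsilon$. It increases the entropy of the partition by at most $\nu(A)\log2$. Since $\mathcal S$ is finite, repeated splitting terminates, and the final partition satisfies (2.3) and (2.4). ♦

**Proof of Proposition 2.1:** Apply Lemma 2.2 with $f=g+\zeta$. Call the resulting partition $\mathcal P$, and set
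$$\Omega=\{x:\mathbb E[\sigma(x)\mid\mathcal P]>g(x)+\zeta\},\qquad e=\big(P(1_{\Omega^c}(\sigma-g-\zeta))\big)_+ .$$
Then
$$S(\mathcal P)\le S(\mathcal P_0)+4\epsilon\,\mathbb E|\Omega|,\qquad\mathbb E[e(x)\mid\mathcal P]\le\epsilon.\tag{2.5}$$

Let $\mathcal P_1$ be obtained from $\mathcal P$ by revealing all spins outside $\Omega$. On each atom of $\mathcal P_1$ apply Lemma 2.2 to the conditional law, with the trivial initial partition, and with $f=-1$ on $\Omega$ and $f=1$ elsewhere. This gives a partition $\mathcal Q$. From now on $m=\mathbb E[\sigma\mid\mathcal Q]$, so that $m=\sigma$ outside $\Omega$. A centered variable $Y$ satisfies $\mathbb E|Y|=2\mathbb EY_+$. Thus, for all $x$ and all $\mathcal Q$-measurable $c\in[0,1]^V$,
$$S(\mathcal Q)-S(\mathcal P_1)\le4\epsilon\,\mathbb E|\Omega|,\qquad\mathbb E\big[|P(c(\sigma-m))(x)|\ \big|\ \mathcal Q\big]\le2\epsilon.\tag{2.6}$$

Define $u=1_\Omega(m-g)_+$. On $\Omega$ we have $\mathbb E[u\mid\mathcal P]\ge\mathbb E[\sigma\mid\mathcal P]-g>\zeta$. This gives (2.1), by Jensen's inequality, and also
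$$\epsilon\,\mathbb E|\Omega|\le\zeta\,\mathbb E\|u\|_1.\tag{2.7}$$
Let $t=u/(1+m)$, with $t=0$ where $u=0$. We obtain $\sigma'$ by setting the spin at $x$ to $-1$ with probability $t(x)$, independently at different vertices. Then $\mathbb E[\sigma'\mid\mathcal Q]=m-u$.

*Entropy.* Given the atom of $\mathcal P$, the atom of $\mathcal P_1$ can be read from $\sigma'$. Therefore
$$S(\sigma')\ge S(\sigma'\mid\mathcal P)\ge S(\mathcal P_1)-S(\mathcal P)+S(\sigma'\mid\mathcal Q),$$
while $S(\sigma)=S(\mathcal Q)+S(\sigma\mid\mathcal Q)$. On an atom of $\mathcal Q$ the passage from $\sigma$ to $\sigma'$ is a product of one-site Markov kernels. By the data processing inequality, it does not increase the relative entropy of the joint law with respect to the product of its marginals. Together with (2.5) and (2.6) this yields
$$S(\sigma')-S(\sigma)\ge\mathbb E\sum_x\big[I(m(x))-I(m(x)-u(x))\big]-S(\mathcal P_0)-8\epsilon\,\mathbb E|\Omega|.\tag{2.8}$$

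*Energy.* On an atom of $\mathcal Q$, the covariance of the spins at $x\ne y$ is multiplied by $(1-t(x))(1-t(y))$. Hence $\mathbb E[\mathcal H(\sigma)-\mathcal H(\sigma')\mid\mathcal Q]$ equals
$$\mathcal H(m)-\mathcal H(m-u)-\beta\sum_xt(x)\,\mathbb E\Big[(\sigma-m)(x)\,P\big((1-\tfrac t2)(\sigma-m)\big)(x)\,\Big|\,\mathcal Q\Big].$$
By (2.6) the last sum is at most $4\epsilon|\Omega|$. Since $D(\nu|\mu)=\mathbb E\mathcal H(\sigma)-S(\sigma)+\log Z$, we get from (2.8)
$$D(\nu|\mu)-D(\nu'|\mu)\ge\mathbb E[F(m)-F(m-u)]-S(\mathcal P_0)-(8+4\beta)\epsilon\,\mathbb E|\Omega|.\tag{2.9}$$

*Comparison with $g$.* On the support of $u$ we have $m=g+u$. Expanding the quadratic terms gives
$$F(m)-F(m-u)=F(g+u)-F(g)+\beta\langle u,d\rangle,\qquad d=P(g+u-m).$$
The function $g+u-m$ is nonnegative on $\Omega$ and equals $g-\sigma$ elsewhere. Thus $d\ge-\zeta-e$, and so
$$d\ge d_+-\zeta-e\ge(P(g+u-\sigma))_+-\zeta-e-|P(\sigma-m)|.$$
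As $u\le2\cdot1_\Omega$, (2.5) and (2.6) give $\mathbb E\langle u,e+|P(\sigma-m)|\rangle\le6\epsilon\,\mathbb E|\Omega|$. Inserting these bounds and (2.7) in (2.9) proves (2.2). ♦

## 3. Isoperimetry and the free energy of small droplets.

Let $H$ denote binary entropy in bits. We will use two properties of $J_\kappa$, whose proofs are deferred to Appendix A1.

**Lemma 3.1:** *For each $y\ge0$, the function $\kappa\mapsto J_\kappa(y)$ is nonnegative, nondecreasing, concave and $2y$-Lipschitz on $[0,1]$.*

**Lemma 3.2:** *For each $\rho\in[0,1/2]$ there are $C^1$ functions $U_\rho,W_\rho$ on $[0,3/2]$, vanishing at $0$ and with derivatives in $[0,3]$, such that for all $y,y'\in[0,3/2]$,*
$$2yy'\le U_\rho(y)+W_\rho(y'),\qquad(1-\rho)U_\rho(y)+\rho W_\rho(y)\le J_{H(\rho)}(y).$$

### 3.1. Proof of Theorem 1.3.

Lemma 3.2 controls the edges in one direction when that coordinate splits all level sets of $y$ in the same proportion $\rho$. We reach this situation approximately by revealing coordinates in random order.

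Assume $A\neq\emptyset$. Let $X$ be uniform on $A$, and let $i_1,\dots,i_N$ be an independent uniform ordering of the coordinates. Let $\mathcal F_j$ be generated by $i_1,X_{i_1},\dots,i_j,X_{i_j}$, and write $\mathbb E_j$ and $\operatorname{Cov}_j$ for conditional expectation and covariance. Given $\mathcal F_j$, the point $X$ is uniform on the intersection $A_j$ of $A$ with a subcube. For an unrevealed coordinate $i$, let $\rho_{j,i}\le1/2$ be the conditional probability of the less likely value of $X_i$.

Let $x^i$ denote $x$ with coordinate $i$ flipped. For $0\le j<N$, averaging over the unrevealed coordinates, define
$$\Gamma_j=\operatorname*{avg}_i\mathbb E_j[y(X)y(X^i)],\qquad H_j=\operatorname*{avg}_iH(\rho_{j,i}),$$
$$\Delta_j=\operatorname*{avg}_i\int_0^{3/2}\big|\operatorname{Cov}_j(1_{\{y(X)>s\}},X_i)\big|\,ds.$$
Since $\Gamma_j=\mathbb E_j[y(X)y(X^{i_N})]$, this process is a martingale, and $\Gamma_0=\langle y,Py\rangle/|A|$.

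Fix $j$ and $i$. Write $\rho=\rho_{j,i}$, and let $\xi$ be the indicator that $X_i$ takes its less likely value, ties being broken arbitrarily. Apply Lemma 3.2 to every edge of the subcube in direction $i$, using $W_\rho$ on the less likely side. This gives
$$\begin{aligned}\mathbb E_j[y(X)y(X^i)]&\le\mathbb E_j\big[(1-\xi)U_\rho(y(X))+\xi W_\rho(y(X))\big]\\&\le\mathbb E_jJ_{H(\rho)}(y(X))+\operatorname{Cov}_j\big((W_\rho-U_\rho)(y(X)),\xi\big).\end{aligned}$$
Since $|W_\rho'-U_\rho'|\le3$, averaging over $i$ and using the concavity in Lemma 3.1 we obtain
$$\Gamma_j\le\mathbb E_jJ_{H_j}(y(X))+3\Delta_j.\tag{3.1}$$

We now look for a time at which both $H_j$ and $\Delta_j$ are small enough. The variables $\log_2(|A_j|/|A_{j+1}|)$ sum to $\log_2|A|$. They have conditional means $H_j$ and conditional second moments at most $4$. Hence
$$\mathbb E\Big|\sum_{j<N}H_j-\log_2|A|\Big|\le2\sqrt N.$$
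Next, $n_j(s)=\mathbb P(y(X)>s\mid\mathcal F_j)$ is a martingale with values in $[0,1]$, so $\sum_j\mathbb E|n_{j+1}(s)-n_j(s)|\le\sqrt N$. As $2\Delta_j=\int_0^{3/2}\mathbb E_j|n_{j+1}(s)-n_j(s)|\,ds$, it follows that $\mathbb E\sum_j\Delta_j\le\sqrt N$. Consequently
$$\mathbb E\Big(\frac1N\sum_{j<N}(H_j+\Delta_j/\zeta)-\kappa\Big)_+\le3\zeta^2 .$$

With probability at least $1-3\zeta$ there is thus a $j<N$ such that $H_j+\Delta_j/\zeta\le\kappa+\zeta$. Let $T$ be the first such $j$, and let $T=N-1$ if there is none. In the first case $\Delta_T\le2\zeta$, and (3.1) and Lemma 3.1 give $\Gamma_T\le\mathbb E_TJ_\kappa(y(X))+9\zeta$. In the second case we use $\Gamma_T\le9/4$. By optional stopping,
$$\Gamma_0\le\mathbb EJ_\kappa(y(X))+16\zeta,$$
which is (1.4). ♦

### 3.2. Small droplets.

Let $m_c<a<|m_-|$ and set $\kappa(a)=\operatorname{artanh}(a)/(\beta a)$. As $a\uparrow|m_-|$, this quantity increases to $\alpha$. For $v:V\to[0,1+a]$ define
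$$\Phi_a(v)=\sum_x\big[I(-a+v(x))-I(-a)-I'(-a)v(x)\big]-\frac\beta2\langle v,Pv\rangle .$$
Each bracket is nonnegative, by convexity. For the constant profile $g=-a$,
$$F(g+v)-F(g)=\gamma\|v\|_1+\Phi_a(v),\qquad\gamma:=\operatorname{artanh}g-\beta g-h>0.\tag{3.2}$$

**Corollary 3.3:** *If every connected component of the support of $v$ has at most $2^{\kappa(a)N}$ points, then*
$$\Phi_a(v)\ge-32\beta\zeta\,|\operatorname{supp}v|.$$

**Proof:** Both sides are additive over components, so we may assume there is only one. Put $v=2ay$, $\kappa=\kappa(a)$ and $\omega=a^2/(1-a^2)$. Then
$$\theta:=\theta(\omega)=\frac{(1-a^2)\operatorname{artanh}a}{a},\qquad\frac\kappa\theta=\frac1{\beta(1-a^2)}\ge1.$$
Since $I''(t)=1/(1-t^2)$, Taylor's formula gives
$$\frac{\Phi_a(v)}{2\beta a^2}=\sum_x\Big[\frac\kappa\theta\widehat J(y(x))-y(x)^2\Big]+\langle y,(1-P)y\rangle,\qquad\widehat J(y)=\int_0^y\frac{2(y-t)\,dt}{1+4\omega t(1-t)}.\tag{3.3}$$
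The denominator is positive for $0\le t<(1+a)/(2a)$. By Jensen's inequality,
$$\widehat J'(y)\ge\frac{2y}{1+2\omega y(1-2y/3)}.\tag{3.4}$$
The bracket in (3.3) is therefore nondecreasing for $y\ge3/2$. Truncation does not increase the Dirichlet form $\langle y,(1-P)y\rangle$, so we may assume $y\le3/2$.

Finally, $\widehat J\ge J_\theta$, and Lemma 3.1 gives $(\kappa/\theta)J_\theta\ge J_\kappa$. The claim now follows from Theorem 1.3. ♦

## 4. Lower bound on the lifetime.

We construct a decreasing set of configurations which the dynamics is slow to leave. Fix $r\in(m_-,m_+)$ and $0<\alpha_1<\alpha$. Choose $a\in(m_c,|m_-|)$ such that $\kappa(a)\ge\alpha_1$ and $g:=-a<r$. With $\gamma$ as in (3.2), choose $0<\eta\le\gamma/(4\beta)$ such that $g+\eta<r$. Set
$$s=2^{\alpha_1N},\qquad R=2\lceil\log N\rceil,\qquad L=(N+1)^{R+4},\qquad n=\lfloor s/L\rfloor .$$
Note that $n=2^{(\alpha_1-o(1))N}$.

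**Definition 4.1:** *Let $B(\sigma)=\{x:P\sigma(x)>g+\eta\}$. The clusters of $\sigma$ are the components of $B(\sigma)$ when points at distance at most $R$ are joined. Let $\mathcal G$ be the set of configurations whose clusters all have at most $s$ points. Let $\partial\mathcal G$ be the set of $\sigma\in\mathcal G$ from which a single flip leads outside $\mathcal G$.*

The set $\mathcal G$ is decreasing and contains the all-minus configuration.

**Proposition 4.2:** *For large $N$, we have $M<r$ on $\mathcal G$, and $\mu(\partial\mathcal G)\le e^{-2n}\mu(\mathcal G)$.*

**Proof:** By (1.5), adding its neighbors to a set of at most $2^{\alpha N}$ points multiplies its size by at least $2-\alpha$. For $\sigma\in\mathcal G$, the $R/2$-neighborhoods of the clusters are disjoint, and each has at most $sL\le2^{\alpha N}$ points. Hence $|B(\sigma)|\le(2-\alpha)^{-R/2}2^N$. Since $M(\sigma)$ is the average of $P\sigma$, we get $M(\sigma)\le g+\eta+o(1)<r$.

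Let $\sigma\in\partial\mathcal G$, and suppose that a flip at $x$ creates a cluster of more than $s$ points. This cluster consists of at most $N$ new points, all adjacent to $x$, and of old clusters which meet the ball of radius $R+1$ about $x$. One of the old clusters thus has at least $(s-N)/(N+1)^{R+1}$ points.

Take a maximal subset of that cluster with mutual distances at least $3$. It contains at least a fraction $(N+1)^{-2}$ of the cluster, and it is connected at range $R+4$. From it select a subset $T(\sigma)$ of exactly $n$ points, still connected at range $R+4$. Walking around a spanning tree shows that there are at most $2^NL^{2n}$ possible sets $T$.

Apply Proposition 2.1 to $\nu=\mu(\cdot\mid\partial\mathcal G)$, to the constant profile $g$, and to the partition $\mathcal P_0$ generated by $T$. Then
$$S(\mathcal P_0)\le N+2n\log L=o(Nn).\tag{4.1}$$
The points of $T$ have disjoint neighborhoods, and $P(\mathbb E[\sigma\mid\mathcal P_0])>g+\eta$ on $T$. Thus (2.1) gives
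$$\mathbb E\|u\|_1\ge(\eta-\zeta)Nn.\tag{4.2}$$

To bound the right side of (2.2), set $v=u\,1_{B(\sigma)}1_{\{u>\eta\}}$. Since $\sigma\in\mathcal G$, Corollary 3.3 applies to $v$, and $|\operatorname{supp}v|\le\|u\|_1/\eta$. Moreover,
$$\Phi_a(u)\ge\Phi_a(v)-\beta\langle u-v,Pu\rangle .$$
The vertices where $u\le\eta$ contribute at most $\eta\|u\|_1$ to the last inner product. Outside $B(\sigma)$ we have $Pu\le\eta+(P(g+u-\sigma))_+$. Therefore
$$\Phi_a(u)+\beta\big\langle u,(P(g+u-\sigma))_+\big\rangle\ge-(2\beta\eta+32\beta\zeta/\eta)\|u\|_1 .$$
By (3.2), the bracket in (2.2) is at least $\gamma\|u\|_1/4$ for large $N$.

Since $\sigma'\le\sigma$, the law $\nu'$ is carried by $\mathcal G$, and so $D(\nu'|\mu)\ge-\log\mu(\mathcal G)$. Also $D(\nu|\mu)=-\log\mu(\partial\mathcal G)$. Combining (2.2), (4.1) and (4.2),
$$\log\frac{\mu(\mathcal G)}{\mu(\partial\mathcal G)}\ge\frac\gamma4(\eta-\zeta)Nn-o(Nn)\ge2n .$$
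The proposition is proved. ♦

From now on all chains are coupled in the usual monotone way. They share their clocks and, at each ring, a uniform variable on $[0,1]$. The spin becomes $+1$ when this variable is at most $(1+\varphi(P\sigma(x)))/2$.

**Corollary 4.3:** *$\mathbb P(\tau_r\le e^n)\to0$ as $N\to\infty$.*

**Proof:** For the chain started from $\mu(\cdot\mid\mathcal G)$, the expected number of jumps out of $\mathcal G$ before time $e^n$ is at most
$$e^n2^N\mu(\partial\mathcal G)/\mu(\mathcal G)\le2^Ne^{-n}.$$
This chain dominates $X^-$. Since $\mathcal G$ is decreasing, $X^-$ stays in $\mathcal G$ as long as it does. ♦

## 5. Upper bounds on the lifetime and the mixing time.

We compare the dynamics with dynamics in smaller regions with minus boundary conditions, as Schonmann [Sc] does on $\mathbb Z^d$. The regions will be thickened subcubes, one around each vertex.

Fix $\alpha<\alpha_2<1$. Fix also $r_1\in(0,m_+)$, close enough to $m_+$ that $\lambda:=\varphi'(r_1)<1$. Call $x$ *low* if $P\sigma(x)<r_1$. Let $\ell=\lceil\sqrt N\rceil$, and let $\mathcal E_z$ be the decreasing event that $z$ has at least $\ell$ low neighbors.

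### 5.1. Equilibrium in a thickened subcube.

**Proposition 5.1:** *There is $c>0$ such that, for large $N$ and every $z\in V$, there is a set $\Lambda_z$ of at most $2^{(\alpha_2+o(1))N}$ vertices for which $\mu_z:=\mu(\cdot\mid\sigma=-1\text{ outside }\Lambda_z)$ satisfies*
$$\mu_z(\mathcal E_z)\le e^{-cN^{3/2}}.$$

**Proof:** Choose $h'\in(0,h)$ such that $\alpha(\beta,h')<\alpha_2$ and $m_+(h')>r_1$. Let $\psi(t)=\tanh(\beta t+h')$. Its iterates satisfy $\psi^j(-1)\uparrow m_-(h')$ and $\psi^j(0)\uparrow m_+(h')$. By (1.3) there is an integer $K$, independent of $N$, such that
$$h'+\beta(1-\alpha_2)\psi^K(-1)>0,\qquad b:=\psi^K(0)-r_1>0.\tag{5.1}$$
Let $Q$ be a subcube of dimension $\lceil\alpha_2N\rceil$ containing $z$, and let $Q_j$ be the set of points within distance $j$ of $Q$. We take $\Lambda_z=Q_{2K+2}$, which has the required size.

Let $g$ minimize the mean-field free energy with field $h'$, among profiles equal to $-1$ outside $\Lambda_z$. Since $I'$ diverges at $\pm1$, we have $g=\psi(Pg)$ on $\Lambda_z$. Iterating this equation gives $g\ge\psi^K(-1)$ on $Q_{K+3}$.

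Consider a translate $Q'$ of $Q$ contained in $Q_{K+2}$. By (5.1), the sum of $h'$ and of the field exerted by $g$ from outside $Q'$ is positive at every point of $Q'$. Replacing $g$ by $|g|$ on $Q'$ would therefore lower the free energy, unless $g\ge0$ there. Thus $g\ge0$ on $Q_{K+2}$. After $K$ more iterations,
$$g\ge r_1+b\quad\text{on }Q_2.\tag{5.2}$$
Minimality also shows that the free energy $F$ with field $h$ satisfies
$$F(g-u)-F(g)\ge(h-h')\|u\|_1\qquad\text{whenever }0\le u\le1+g.\tag{5.3}$$

Fix a set $T$ of $\ell$ neighbors of $z$, and let $\mathcal L_T$ be the event that they are all low. Apply Proposition 2.1, with the signs of the spins, of $g$ and of $h$ reversed, to $\nu=\mu_z(\cdot\mid\mathcal L_T)$ and the trivial partition. The configuration $\sigma'$ still equals $-1$ outside $\Lambda_z$. Hence (2.1), (2.2) and (5.3) give
$$-\log\mu_z(\mathcal L_T)\ge D(\nu|\mu)-D(\nu'|\mu)\ge(h-h'-C\zeta)\|w\|_1,\qquad w=(g-\zeta-\mathbb E_\nu\sigma)_+ .$$
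By (5.2), $\sum_{y\sim x}w(y)\ge N(b-\zeta)$ for each $x\in T$. A vertex other than $z$ is adjacent to at most two points of $T$, and $w(z)\le2$. Thus
$$2\|w\|_1\ge\ell\big(N(b-\zeta)-2\big).$$
Summing over the at most $N^\ell$ choices of $T$ proves the proposition. ♦

### 5.2. Coalescence.

Fix $\alpha_3>\alpha_2$, and set $t_0=\exp(2^{\alpha_3N})$ and $t_1=t_0+N^2$. Let $X^+$ be the dynamics started with all spins equal to $+1$.

**Proposition 5.2:** *With probability tending to one, $M(X^-_{t_0})\ge r_1-2\ell/N$ and $X^-_{t_1}=X^+_{t_1}$.*

**Proof:** Let $Y^z$ be the dynamics started from $\mu_z$, with the spins outside $\Lambda_z$ frozen. Let $p=(1+\varphi(-1))/2>0$. In each unit time interval, with probability $(p/e)^{|\Lambda_z|}$, every clock in $\Lambda_z$ rings exactly once and its uniform variable is at most $p$. At the end of such an interval $X^-=+1$ on $\Lambda_z$, and from then on $X^-\ge Y^z$. With probability tending to one, this has happened for all $z$ by time $t_0$.

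By stationarity, $Y^z$ visits $\mathcal E_z$ during $[t_0,t_1]$ with probability at most $(1+2^NN^2)\mu_z(\mathcal E_z)$. Let $T$ be the first time $t\ge t_0$ at which $X_t^-\in\bigcup_z\mathcal E_z$. Proposition 5.1 and a union bound give $\mathbb P(T\le t_1)\to0$.

For $t_0\le t<T$, the set $B$ of low vertices of $X^-_t$ satisfies $P1_B\le\ell/N$. Its density is then at most $\ell/N$, which proves the first assertion.

Let $d=(X_t^+-X_t^-)/2$ and $Z_t=\|d\|_1$. We have $\varphi'\le\beta$ everywhere and $\varphi'\le\lambda$ on $[r_1,1]$. An update at $x$ thus leaves a disagreement with probability at most $(\lambda+\beta1_B(x))Pd(x)$. For $t_0\le t<T$ and large $N$, the drift of $Z_t$ is therefore at most
$$-(1-\lambda)Z_t+\beta\langle P1_B,d\rangle\le-\tfrac12(1-\lambda)Z_t .$$
Hence $\mathbb E[Z_{t_1}1_{\{T>t_1\}}]\le2^Ne^{-(1-\lambda)N^2/2}\to0$. ♦

### 5.3. Proof of Theorem 1.1.

Take $r_1>r$. By Corollary 4.3 and Proposition 5.2, $e^n\le\tau_r\le t_0$ with probability tending to one. By monotonicity the upper bound holds from every initial configuration. The Markov property then gives $e^n/2\le\mathbb E\tau_r\le2t_0$ for large $N$.

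All trajectories lie between $X^-$ and $X^+$, so Proposition 5.2 gives $t_{\rm mix}\le t_1$. The stationary chain dominates $X^-$, so the same proposition gives $\mu(M\ge r)\to1$. Together with Corollary 4.3, this shows that $t_{\rm mix}\ge e^n$.

For a reversible chain in continuous time (see [LP], Chapters 12 and 20),
$$(\log2)\,t_{\rm rel}\le t_{\rm mix}\le t_{\rm rel}\log\big(4/\min_\sigma\mu(\sigma)\big),$$
and here the last logarithm is $O(2^N)$. Letting $\alpha_1\uparrow\alpha$ and $\alpha_2,\alpha_3\downarrow\alpha$ completes the proof. ♦

**Remark:** If $h>h_c$, then $m_+$ is the only fixed point of $\varphi$. Choose $h'\in(h_c,h)$ close to $h$, and $K$ such that $\psi^K(-1)>r_1$. With $Q=\{z\}$, the first iteration in the proof of Proposition 5.1 already gives (5.2) for some $b>0$. The sets $\Lambda_z$ now have polynomial size, and the same argument yields $t_{\rm mix}\le\exp(N^{O(1)})$.

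## 6. Appendix A1

This appendix contains the proofs of Lemmas 3.1 and 3.2.

**Proof of Lemma 3.1:** Let $q(t)=4t(1-t)$. Differentiating $J_{\theta(\omega)}(y)$ and $\theta(\omega)$ in $\omega$ gives
$$\partial_\kappa J_\kappa(y)=2\,\mathbb E(y-T)_+=\mathbb E\big[(y-T)_++(y-1+T)_+\big],$$
where $T$ has density proportional to $q/(1+\omega q)^2$ on $[0,1]$. This derivative lies in $[0,2y]$.

The last integrand is a nondecreasing function of $|T-1/2|$. For $\omega'>\omega$, the ratio $(1+\omega q)^2/(1+\omega'q)^2$ is also nondecreasing in $|T-1/2|$. The derivative is therefore nondecreasing in $\omega$, hence nonincreasing in $\kappa$. Continuity at $\kappa=0$ follows by dominated convergence. ♦

To prove Lemma 3.2 we first compare $H$ with $\theta$. For $0<\rho<1/2$ put
$$\delta=1-2\rho,\qquad\omega_\rho=\frac{\delta^2}{1-\delta^2}=\frac1{4\rho(1-\rho)}-1 .$$

**Lemma 6.1:** *For $0<\rho<1/2$:*

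*(i) $1-\theta(\omega_\rho)\ge\frac89(1-H(\rho))$;*

*(ii) $H(\rho)\ge\theta(\frac32\omega_\rho)$;*

*(iii) $H(\rho)\ge\theta(\frac43\omega_\rho)$ if $\rho\ge10^{-4}$.*

**Proof:** Write $\omega=\omega_\rho$. We have the expansions
$$1-\theta(\omega)=\sum_{j\ge1}\frac{2\delta^{2j}}{(2j-1)(2j+1)},\qquad1-H(\rho)=\frac1{\log2}\sum_{j\ge1}\frac{\delta^{2j}}{2j(2j-1)} .$$
The ratio of the $j$-th terms is $4j\log2/(2j+1)\ge\frac43\log2>\frac89$. This proves (i).

Expanding in powers of $\delta$ also shows that
$$H(\rho)=\int_0^1\frac1{1+\omega(1-s^2)}\,\frac{ds}{(1+s)\log2},\qquad\text{while}\qquad\theta(\lambda\omega)=\int_0^1\frac{ds}{1+\lambda\omega(1-s^2)} .$$
These are the integrals of $1/(1+\omega q)$ against the probability densities
$$p(q)=\frac1{2\log2\,\sqrt{1-q}\,(1+\sqrt{1-q})}\ \text{ on }(0,1),\qquad p_\lambda(q)=\frac1{2\sqrt{\lambda(\lambda-q)}}\ \text{ on }(0,\lambda).$$
For $\lambda>1$, the ratio $p/p_\lambda$ increases on $(0,1)$, starting from $\lambda/(2\log2)$. Set $G(q)=\int_0^q(p-p_\lambda)$, so that $G>0$ on $[1,\lambda)$. Integration by parts gives
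$$H(\rho)-\theta(\lambda\omega)=\int_0^\lambda G(q)\frac{\omega\,dq}{(1+\omega q)^2}.\tag{6.1}$$
For $\lambda=3/2>2\log2$ we have $G\ge0$ everywhere, which proves (ii).

For $\lambda=4/3$ there is $q_0$ such that $G\le0$ to the left of $q_0$ and $G\ge0$ to its right. The ratio $(1+\omega q_0)/(1+\omega q)$ increases with $\omega$ when $q<q_0$, and decreases when $q>q_0$. Thus the right side of (6.1), multiplied by $(1+\omega q_0)^2/\omega$, is nonincreasing in $\omega$. It is therefore enough to check (iii) at $\rho=10^{-4}$.

At that point $\frac43\omega_\rho>3332$. From $\theta(\omega)=\operatorname{arsinh}(\sqrt\omega)/\sqrt{\omega(1+\omega)}$ we get
$$\theta(3332)<\frac{4.76}{3332}<1.43\cdot10^{-3}.$$
On the other hand,
$$H(\rho)\ge\rho\log_2\frac1\rho+\frac{\rho(1-\rho)}{\log2}>(13.28+1.44)\cdot10^{-4}>1.47\cdot10^{-3}.$$
This proves (iii). ♦

**Proof of Lemma 3.2:** For $\rho=0$ take $U=0$ and $W(y)=3y$. For $\rho=1/2$ take $U(y)=W(y)=y^2$. Otherwise write $H=H(\rho)$, $J=J_H$ and $K=(1-\rho)U+\rho W$, and define $\omega'$ by $\theta(\omega')=H$.

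• **The case $10^{-4}\le\rho<1/2$.** With $w=2y/3$, let
$$\chi(y)=\frac32\cdot\frac{\rho w}{\rho w+(1-\rho)(1-w)} .$$
This is an increasing bijection of $[0,3/2]$, whose inverse is obtained by exchanging $\rho$ and $1-\rho$. Set $U(y)=2\int_0^y\chi$ and $W(y)=2\int_0^y\chi^{-1}$. The first inequality of the lemma is Young's inequality, and both derivatives lie in $[0,3]$. A direct computation gives
$$K'(y)=\frac{2y}{1+z(y)},\qquad z(y)=4\omega_\rho w(1-w)=\frac83\,\omega_\rho\,y\Big(1-\frac{2y}3\Big).$$
By Lemma 6.1(iii), $\omega'\le\frac43\omega_\rho$. Jensen's inequality, as in (3.4), then gives $J'\ge K'$ on $[0,1]$. Hence $J\ge K$ there.

On $[1,3/2]$ we have $J(y)=y^2-(1-H)(2y-1)$, so that
$$(J-K)'(y)=\frac{2y\,z(y)}{1+z(y)}-2(1-H).$$
The first term is log-concave, being a product of nonnegative concave functions. The set on which $(J-K)'\ge0$ is thus an interval, and it contains $1$. The minimum of $J-K$ on $[1,3/2]$ is therefore attained at an endpoint. We have already treated $y=1$. At the other endpoint $K(3/2)=\frac94\theta(\omega_\rho)$, and so, by Lemma 6.1(i),
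$$(J-K)(3/2)=\tfrac94\big(1-\theta(\omega_\rho)\big)-2(1-H)\ge0 .$$

• **The case $0<\rho<10^{-4}$.** Set
$$U(y)=4\rho y^2,\qquad W(y)=\max_{0\le t\le3/2}\big(2ty-4\rho t^2\big).$$
The first inequality of the lemma holds by definition, and $W'(y)=\min\{y/(2\rho),3\}$. Thus
$$\tfrac12K'(y)\le f(y):=4\rho y+\min\{y/4,\,3\rho/2\}.$$
By Lemma 6.1(ii), $\omega'\le3/(8\rho)$. Consequently
$$\tfrac12J'(y)\ge\frac{2\rho}3\log\Big(1+\frac{3y}{2\rho}\Big)\qquad(0\le y\le1).\tag{6.2}$$
The right side of (6.2) is concave, and $f$ is linear on $[0,6\rho]$ and on $[6\rho,1]$. Both vanish at $0$, so it suffices to compare them at $6\rho$ and at $1$:
$$f(6\rho)=\tfrac32\rho+24\rho^2<1.53\,\rho<\tfrac23\rho\log10,\qquad f(1)=5.5\,\rho<\tfrac23\rho\log15001 .$$
This gives $\frac12J'\ge f$ on $[0,1]$. Beyond $1$, the slope of $\frac12J'$ is $1$ and that of $f$ is $4\rho$. Hence $J'\ge K'$ on $[0,3/2]$, and the lemma is proved. ♦
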